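\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\mathbb R^n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Hardy principle for indefinite forms]{The Hardy Uncertainty Principle for Indefinite Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier transform, uncertainty principle, Schr\"odinger evolutions}
\subjclass{Primary: 42B10. Secondary: 35B60}

\begin{abstract}
We determine when Gaussians are extremal in the Hardy uncertainty principle for two quadratic forms of arbitrary signature, with matrices $A$ and $B$. They are extremal exactly when the spectral radius of $AB$ is attained at a real eigenvalue. Otherwise, there are Schwartz functions with a joint decay that no Gaussian has. In all cases the threshold for uniqueness depends only on the spectrum of $AB$. The proofs use a Liouville theorem for weighted masses of free waves and Gaussians with operator coefficients.
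\end{abstract}
\maketitle

\section{Introduction}\label{S: 1}

Let $A$ and $B$ be real symmetric $n\times n$ matrices, set $q_A(x)=\frac12Ax\cdot x$ and let
\begin{equation*}
\widehat f(\xi)=(2\pi)^{-\frac n2}\int_{\Rn}e^{-i\xi\cdot x}f(x)\,dx .
\end{equation*}
We ask for which pairs $(A,B)$ there is a nonzero function $f$ with
\begin{equation}\label{E: main}
\|e^{|q_A|}f\|_{L^2(\Rn)}+\|e^{|q_B|}\widehat f\,\|_{L^2(\Rn)}<+\infty .
\end{equation}
Write $r(AB)$ for the spectral radius of $AB$. For definite forms, the answer is the $L^2$ version of Hardy's theorem (\cite{Har}, \cite{CP}, \cite{SST}, \cite{BDJ}):
\vspace{0.1cm}

$(H)$ \emph{If $A$ and $B$ are positive definite, \eqref{E: main} has a nonzero solution if and only if $r(AB)<1$.}
\vspace{0.1cm}

The same number governs the Gaussians $g=e^{-Wx\cdot x/2}$, with $W$ complex symmetric and $\Re W>0$, whatever the signatures are (see Remark \ref{R: gauss}):
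\vspace{0.1cm}

$(G)$ \emph{If $r(AB)<1$, some Gaussian verifies \eqref{E: main}. If $r(AB)>1$, no Gaussian verifies $g=O(e^{-|q_A|})$ and $\widehat g=O(e^{-|q_B|})$.}
\vspace{0.1cm}

When the forms are indefinite, \eqref{E: main} imposes no decay along their null cones, $\widehat f$ need not be entire and $AB$ may have non-real eigenvalues. This problem was put forward by Bonami and Demange \cite{BD} and is the subject of Demange's memoir \cite{D1}; see also \cite{D2}. These works use the Bargmann transform and allow $f$ to be a tempered distribution. They describe the solutions for several pairs with $r(AB)=1$, notably for the Lorentz form, and give sufficient conditions for uniqueness. A general uniqueness theorem has to exclude singular distributions, since $\operatorname{sgn}(x_0)\,\delta(x_0^2-|x'|^2)$ in $\R^{1+3}$ and its Fourier transform are both supported on the light cone. For functions, the basic question is whether Gaussians remain extremal:
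\vspace{0.1cm}

$(Q)$ \emph{Does $r(AB)>1$ force every solution of \eqref{E: main} to vanish?}
\vspace{0.1cm}

To our knowledge $(Q)$ has remained open, even in the plane. The recent extensions of $(H)$ to metaplectic operators and to the oscillator semigroup (\cite{CGM1}, \cite{CGM2}) go in a different direction: they change the operator and keep Gaussian decay as the hypothesis.

The problem has a dynamical form. If $C$ is real, symmetric and invertible, $D=-i\nabla$ and $i\partial_tu=q_C(D)u$, then $|u(TC\xi,T)|$ is a constant multiple of $|\widehat g(\xi)|$, where $g=e^{iq_{C^{-1}}/T}u(0)$. Hence, the conditions
\begin{equation*}
e^{|q_A|}u(0)\in L^2(\Rn),\qquad e^{|q_{A'}|}u(T)\in L^2(\Rn)
\end{equation*}
amount to \eqref{E: main} with $B=T^2CA'C$. The results below thus apply to elliptic and non-elliptic free Schr\"odinger evolutions.

We first show that a real eigenvalue behaves as in $(H)$, end-point included.

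\begin{theorem}\label{T: real}
Assume that $AB$ has a real eigenvalue $\lambda$ with $|\lambda|\ge1$ and that $f$ verifies \eqref{E: main}. Then $f\equiv0$.
\end{theorem}

Nothing is assumed about the ranks, the signatures, the Jordan blocks or the other eigenvalues. For forms which can be diagonalized together, Theorem \ref{T: real} overlaps with the results in \cite{D1}. Next, we show that the answer to $(Q)$ is negative.

\begin{theorem}\label{T: example}
There are $\e>0$ and a nonzero $f$ in $\mathcal S(\R^2)$ such that
\begin{equation*}
f(x)=O\big(e^{-(1+\e)|x_1^2-x_2^2|/2-\e|x|^2}\big),\qquad \widehat f(\xi)=O\big(e^{-(1+\e)|\xi_1\xi_2|-\e|\xi|^2}\big).
\end{equation*}
\end{theorem}

This $f$ verifies \eqref{E: main} for a pair such that $AB$ has eigenvalues $\pm i(1+\e)^2$. The spectrum of $AB$ still decides the problem, but the unit disc has to be replaced by a larger set. Call $(A,B)$ \emph{admissible} when there are $\delta>0$ and $f\not\equiv0$ with
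\begin{equation}\label{E: admissible}
f(x)=O\big(e^{-|q_A(x)|-\delta|x|^2}\big),\qquad \widehat f(\xi)=O\big(e^{-|q_B(\xi)|-\delta|\xi|^2}\big).
\end{equation}
For $z\in\C$, let $M_z$ be the symmetric $2\times2$ matrix whose form is
\begin{equation*}
q_z(x)=\tfrac12\Re\big(z(x_1+ix_2)^2\big).
\end{equation*}
The eigenvalues of $M_1M_z$ are $z$ and $\overline z$. We define
\begin{equation*}
\Omega=\{\lambda\in\C:\ (M_1,M_\lambda)\ \text{is admissible}\}.
\end{equation*}

\begin{theorem}\label{T: spectral}
The set $\Omega$ is open, star-shaped about $0$ and symmetric with respect to both axes. Moreover,
\begin{equation}\label{E: omega}
\Omega\cap\R=(-1,1),\qquad \{|\lambda|\le1\}\setminus\{-1,1\}\subset\Omega\subset\{|\lambda|<4\pi\}.
\end{equation}
The following hold for all $n\ge1$ and all real symmetric $A$ and $B$.
\begin{enumerate}
\item[(i)] $(A,B)$ is admissible if and only if all the eigenvalues of $AB$ lie in $\Omega$.
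\item[(ii)] If \eqref{E: main} has a nonzero solution, then $t\lambda\in\Omega$ for every eigenvalue $\lambda$ of $AB$ and $0\le t<1$.
\end{enumerate}
\end{theorem}

This tells exactly when Gaussians are extremal.

\begin{corollary}\label{C: extremal}
Assume that $r=r(AB)>0$ and let $t_*$ be the supremum of the $t>0$ such that \eqref{E: main} has a nonzero solution for the pair $(A,tB)$. Then $1/r\le t_*\le4\pi/r$, and $t_*$ equals the Gaussian threshold $1/r$ if and only if $r$ or $-r$ is an eigenvalue of $AB$.
\end{corollary}

We do not compute the boundary of $\Omega$ away from the real axis, and we do not decide the end-point $t=t_*$ when only non-real eigenvalues determine it. At the end of section \ref{S: 4} we show that $\{|q_A|\le R\}$ and $\{|q_B|\le R\}$ form a strongly annihilating pair for every $R$, when the forms are non-degenerate. For small $R$ this is due to Shubin, Vakilian and Wolff \cite{SVW}.

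Our proof of Theorem \ref{T: real} resembles the proof of the end-point case of $(H)$ by Cowling, Escauriaza, Kenig, Ponce and Vega \cite{CEKPV}. They follow the free wave for all times with the help of the conformal symmetry, divide by the extremal Gaussian wave, and conclude with a Liouville theorem that comes from convexity in the variable $\arctan t$. Their weights grow at infinity and are not available here. We work with a weight of modulus one,
\begin{equation}\label{E: mass}
F(t)=\int_{\Rn}|\ell\cdot x|^{i\nu}\,|u(x,t)|^2\,dx,\qquad u(t)=e^{-itq_B(D)}f,
\end{equation}
where $\nu$ is real and $\ell$ is an eigenvector of $AB$. The decay of $\widehat f$ continues $F$ to complex times near the real axis, and the decay of $f$ continues it near $t=\infty$. When the eigenvalue is $1$, the quotient of $F$ by the Gaussian profile $(1+t^2)^{i\nu/2}$ is constant, and Theorem \ref{T: real} follows.

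For a non-real eigenvalue, the projective line of times is replaced by the Riemann sphere. When $\nu$ is small the analogue of $F$ has no zeros, and a suitable complex power of it generates a solution of the planar problem. This gives (ii) in Theorem \ref{T: spectral}. Finally, the obstruction to Gaussians in Theorem \ref{T: example} is a trace. We avoid it by taking the coefficients of the Gaussian to be operators on an infinite-dimensional space.

Unlike \cite{CEKPV}, we use analytic functions freely. A Liouville argument in the time variable, going back to Hardy's second proof, is used in \cite{FM} for definite forms, and one for a quantity quadratic in $f$ appears in Hedenmalm's proof of Beurling's theorem \cite{He}. The bound $4\pi$ comes from a self-improvement of Gaussian decay, an idea we take from \cite{EKPV}. That the identity operator is a sum of nilpotent operators was shown by Pearcy and Topping \cite{PT}.

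\section{An approach through free waves}\label{S: 2}

From now on $N$ stands for a constant that may change from line to line. The norm and inner product of the Hilbert space at hand are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter linear in the first entry. We set $S=\{t\in\C:|\Im t|<1\}$. When $f$ verifies \eqref{E: main}, the functions
\begin{equation*}
u(t)=e^{-itq_B(D)}f,\qquad v(t)=e^{itq_A}f
\end{equation*}
are bounded and continuous from $\overline S$ to $L^2(\Rn)$ and holomorphic in $S$.

For $w=(a,b)\in\R^{2n}\setminus\{0\}$, let $Z_w=a\cdot x+b\cdot D$ be the self-adjoint generator of the unitary group $s\mapsto T_{sw}$, where
\begin{equation*}
T_wh(x)=e^{ia\cdot(x+b/2)}h(x+b),\qquad \widehat{T_wh}(\xi)=e^{ib\cdot(\xi-a/2)}\widehat h(\xi-a).
\end{equation*}
$Z_w$ has no eigenvalues, because the modulus of an eigenfunction, or that of its Fourier transform, would be constant along a direction. We may then define the unitary operators $\Lambda_\nu(w)=|Z_w|^{i\nu}$, $\nu\in\R$, and $\Lambda_0(w)=I$.

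Theorem \ref{T: real} rests on the next two lemmas.

\begin{lemma}\label{L: weights}
$\Lambda_\nu(w)$ is jointly continuous in $(\nu,w)$ for the weak operator topology. For real $t$ and real $c\neq0$, we have $\Lambda_\nu(cw)=|c|^{i\nu}\Lambda_\nu(w)$ and
\begin{equation}\label{E: conjugation}
\begin{aligned}
e^{-itq_A}\Lambda_\nu(a,b)\,e^{itq_A}&=\Lambda_\nu(a+tAb,b),\\
e^{itq_B(D)}\Lambda_\nu(a,b)\,e^{-itq_B(D)}&=\Lambda_\nu(a,b+tBa).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The spectral measure of $Z_w$ at a vector $h$ has characteristic function $\langle T_{sw}h,h\rangle$, which is continuous in $w$. By L\'evy's theorem, these measures depend continuously on $w$ in the sense of weak convergence. They have no atom at $0$, while $|s|^{i\nu}$ is bounded and jointly continuous for $s\neq0$. Thus, $\langle\Lambda_\nu(w)h,h\rangle$ is continuous and polarization gives the first claim. The homogeneity is clear. Since
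\begin{equation*}
q_A(x+b)-q_A(x)=Ab\cdot(x+b/2),\qquad q_B(\xi)-q_B(\xi-a)=Ba\cdot(\xi-a/2),
\end{equation*}
the identities \eqref{E: conjugation} hold for the groups $T_{sw}$, and hence for all bounded functions of their generators.
\end{proof}

\begin{lemma}\label{L: liouville}
Let $\nu\in\R\setminus\{0\}$. Assume that $F$ and $G$ are bounded and continuous in $\overline S$, holomorphic in $S$, and
\begin{equation*}
F(t)=|t|^{i\nu}G(1/t),\ \text{when}\ t\in\R\setminus\{0\}.
\end{equation*}
Then $F\equiv0$.
\end{lemma}

\begin{proof}
The set $S'=\{t:1/t\in S\}$ is the complement in the Riemann sphere of the two discs $|t\pm i/2|\le1/2$. The union $S\cup S'$ omits only $\pm i$, and $S\cap S'$ has two components, each containing a real half-line. Because $\Re(1+t^2)>0$ in $S$, the functions
\begin{equation*}
(1+t^2)^{-i\nu/2}F(t)\quad\text{and}\quad(1+t^{-2})^{-i\nu/2}G(1/t)
\end{equation*}
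are bounded and holomorphic in $S$ and $S'$ respectively. They agree on $\R\setminus\{0\}$, so they define one bounded holomorphic function $J$ on $S\cup S'$. In the variable $\zeta=\arctan t$ we obtain a bounded, entire and $\pi$-periodic function $j(\zeta)=J(\tan\zeta)$. The quantity
\begin{equation*}
H(\tau)=\int_0^\pi|j(\sigma+i\tau)|^2\,d\sigma\quad\text{verifies}\quad H''(\tau)=4\int_0^\pi|j'(\sigma+i\tau)|^2\,d\sigma .
\end{equation*}
Being convex and bounded on $\R$, $H$ is constant, and so is $j$. Therefore,
\begin{equation*}
F(t)=F(0)(1+t^2)^{i\nu/2},\ \text{in}\ S .
\end{equation*}
Now, $F$ is continuous at $i$, while $(1-\tau^2)^{i\nu/2}$ has no limit as $\tau\to1^-$. Hence, $F(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: real}]
Replacing $B$ by $B/\lambda$ preserves \eqref{E: main}, so we may take $\lambda=1$. Choose $e\in\Rn\setminus\{0\}$ with $BAe=e$ and let $\ell=Ae$. Then $B\ell=e$ and $\ell\neq0$. For $t\in\overline S$, set
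\begin{equation*}
F(t)=\langle\Lambda_\nu(\ell,0)u(t),u(\overline t)\rangle,\qquad G(t)=\langle\Lambda_\nu(0,e)v(t),v(\overline t)\rangle .
\end{equation*}
These functions are bounded and continuous in $\overline S$ and holomorphic in $S$. For real $t$, $F$ is the function in \eqref{E: mass}, and \eqref{E: conjugation} gives
\begin{equation*}
F(t)=\langle\Lambda_\nu(\ell,te)f,f\rangle,\qquad G(t)=\langle\Lambda_\nu(t\ell,e)f,f\rangle .
\end{equation*}
By homogeneity, $F(t)=|t|^{i\nu}G(1/t)$. Lemma \ref{L: liouville} shows that
\begin{equation*}
\int_{\Rn}|\ell\cdot x|^{i\nu}|f(x)|^2\,dx=0,\ \text{when}\ \nu\neq0,
\end{equation*}
and we let $\nu$ tend to zero.
\end{proof}

For non-real eigenvalues we need the following case of the cross theorem of Bernstein and Siciak (\cite{Si}, \cite[Chapter 5]{JP}).

\begin{lemma}\label{L: cross}
For $j=1,2$, let $D_j\subset\C$ be an open disc or rectangle and $I_j\subset D_j$ a nonempty open real interval. Let $p$ be a function on $(D_1\times I_2)\cup(I_1\times D_2)$ such that $p(\cdot,s_2)$ is holomorphic in $D_1$ for $s_2\in I_2$, and $p(s_1,\cdot)$ is holomorphic in $D_2$ for $s_1\in I_1$. Then $p$ is the restriction of a function holomorphic in a neighborhood of this set in $\C^2$.
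\end{lemma}

\begin{lemma}\label{L: planar}
Assume that $f\not\equiv0$ verifies \eqref{E: main} and that $\lambda\notin\R$ is an eigenvalue of $AB$. Then, there are $c>0$ and a nonzero function $h$ on $\R^2$ with
\begin{equation*}
|h(x)|\le N\min\{e^{-|q_1(x)|},e^{-c|x|^2}\},\qquad|\widehat h(\xi)|\le N\min\{e^{-|q_{\overline\lambda}(\xi)|},e^{-c|\xi|^2}\}.
\end{equation*}
\end{lemma}

\begin{proof}
We write $t=\sigma+i\tau\in\overline S$ and $z=\sigma+iy\in\C$. For a function $p(t,y)$ on $\overline S\times\R$, $p(z)$ means $p(\sigma,y)$.

\emph{Step 1.} We construct continuous functions $p$ and $\widetilde p$ on $\overline S\times\R$, holomorphic in $t\in S$ and without zeros, such that
\begin{gather}
|p(t,y)|+|\widetilde p(t,y)|\le N(1+|z|)^{-3},\label{E: decay p}\\
p(z)=|z|^{-3}\,\widetilde p\big(\tfrac1{\lambda z}\big),\ \text{when}\ z\neq0.\label{E: inversion}
\end{gather}
Assume that $\|f\|=1$, take $e\in\C^n\setminus\{0\}$ with $BAe=\lambda e$, and let $\ell=Ae$. The vectors $e$ and $\overline e$ are linearly independent, and so are $\ell$ and $\overline\ell$, because $B\ell=\lambda e$. We can thus define
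\begin{equation*}
U_\nu(\alpha,\beta)=\frac1{2\pi}\int_0^{2\pi}\Lambda_\nu\big(\Re(e^{i\theta}\alpha\ell),\Re(e^{i\theta}\beta e)\big)\,d\theta,\qquad(\alpha,\beta)\in\C^2\setminus\{0\}.
\end{equation*}
By Lemma \ref{L: weights}, these contractions are weakly continuous in $(\nu,\alpha,\beta)$, and
\begin{equation}\label{E: homogeneous}
U_\nu(\kappa\alpha,\kappa\beta)=|\kappa|^{i\nu}U_\nu(\alpha,\beta),\ \text{for all}\ \kappa\in\C\setminus\{0\}.
\end{equation}
For real times $\sigma$, the conjugations in \eqref{E: conjugation} change $(\alpha,\beta)$ into $(\alpha+\sigma\beta,\beta)$ and $(\alpha,\beta+\sigma\lambda\alpha)$. Hence, the functions
\begin{equation*}
G(t,y)=\langle U_\nu(iy,1)v(t),v(\overline t)\rangle,\qquad F(t,y)=\langle U_\nu(1,i\lambda y)u(t),u(\overline t)\rangle,
\end{equation*}
which are holomorphic in $t$, can be written as
\begin{align*}
G&=(1+|z|^2)^{i\nu/2}g,& g&=\langle U_\nu(\omega)v(i\tau),v(-i\tau)\rangle,\\
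F&=(1+|\lambda z|^2)^{i\nu/2}\,\widetilde g,&\widetilde g&=\langle U_\nu(\widetilde\omega)u(i\tau),u(-i\tau)\rangle .
\end{align*}
Here $\omega$ and $\widetilde\omega$ are the unit vectors in the directions of $(z,1)$ and $(1,\lambda z)$.

When $\nu=0$, we have $g=\widetilde g=\|f\|^2=1$. By compactness of the unit sphere of $\C^2$ and of $[-1,1]$, we can fix $\nu\neq0$ so small that $|g-1|\le\frac12$ and $|\widetilde g-1|\le\frac12$ everywhere. With the principal logarithm, define
\begin{equation*}
p=(1+|z|^2)^{-\frac32}e^{\frac{3i}\nu\log g},\qquad\widetilde p=(1+|\lambda z|^2)^{-\frac32}e^{\frac{3i}\nu\log\widetilde g}.
\end{equation*}
These are continuous branches of $G^{3i/\nu}$ and $F^{3i/\nu}$, so they are holomorphic in $t$, and they verify \eqref{E: decay p}. When $\tau=0$, \eqref{E: homogeneous} gives $g(z)=\widetilde g(1/\lambda z)$, and \eqref{E: inversion} follows.

\emph{Step 2.} We show that $p$ and $\widetilde p$ are real analytic in $\R^2$. Fix $y_0\in\R$. Since $\lambda\notin\R$, there is $z_0=\sigma_0+iy_0$ with $\lambda z_0^2\notin\R$. Write $1/\lambda z=\widetilde\sigma+i\widetilde y$. At $z_0$,
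\begin{equation*}
\partial_\sigma\widetilde y=-\Im\frac1{\lambda z_0^2}\neq0,
\end{equation*}
so $(y,\widetilde y)$ are real analytic coordinates near $z_0$. As functions of these coordinates, $\sigma$, $\widetilde\sigma$ and $|z|^{-3}$ extend holomorphically to a small bidisc, on which $\sigma$ and $\widetilde\sigma$ take values in $S$. At the real points of the bidisc, \eqref{E: inversion} reads
\begin{equation*}
p(\sigma(y,\widetilde y),y)=|z|^{-3}\,\widetilde p(\widetilde\sigma(y,\widetilde y),\widetilde y).
\end{equation*}
The left side is holomorphic in $\widetilde y$ when $y$ is real, and the right side is holomorphic in $y$ when $\widetilde y$ is real. By Lemma \ref{L: cross}, $p$ is real analytic near $z_0$.

Apply Lemma \ref{L: cross} again in the variables $(t,y)$. Take for $D_1$ a long rectangle in $S$, for $I_1$ a short interval around $\sigma_0$, for $D_2$ a small disc around $y_0$, and $I_2=D_2\cap\R$. It follows that $p$ is real analytic at every point $(\sigma,y_0)$. The same argument applies to $\widetilde p$, since $\widetilde p(z)=|\lambda z|^{-3}p(1/\lambda z)$.

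With $X=(\sigma,y)$, \eqref{E: inversion} has the form
\begin{equation*}
p(X)=(X\cdot X)^{-\frac32}\,\widetilde p\Big(\frac{LX}{X\cdot X}\Big),
\end{equation*}
for a real matrix $L$. As $\widetilde p$ is holomorphic near $0\in\C^2$, this formula extends $p$ to the set where $|\Im X|<1$ and $|\Re X|$ is large, with the bound $N|X|^{-3}$. The remaining real points form a compact set. Therefore, $p$ extends holomorphically to a tube $|\Im X|<3c$ in $\C^2$, where it is $O((1+|X|)^{-3})$. The same holds for $\widetilde p$.

\emph{Step 3.} With $dz$ denoting area, set
\begin{equation*}
h(x)=\int_\C p(z)\,e^{iq_z(x)}\,dz=\int_{\R^2}p(\sigma,y)\,e^{i(\sigma q_1(x)+yq_i(x))}\,d\sigma dy .
\end{equation*}
The map $x\mapsto(q_1(x),q_i(x))$ is onto $\R^2$ and its value has length $|x|^2/2$. Thus, $h\not\equiv0$. Moving the contour from $\sigma$ to $\sigma\pm i$ and using \eqref{E: decay p} gives $|h|\le Ne^{-|q_1|}$. Moving it by $2c$ inside the tube gives $|h|\le Ne^{-c|x|^2}$.

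The matrix $M_z$ has signature zero, determinant $-|z|^2$ and inverse $M_{1/\overline z}$. So, the Fourier transform of $e^{iq_z}$ is $|z|^{-1}e^{-iq_{1/\overline z}}$. Both $p$ and $p/|z|$ are integrable, which allows us to transform under the integral sign in $\mathcal S'(\R^2)$. With \eqref{E: inversion} and the change of variables $\zeta=1/\lambda z$, we get
\begin{equation*}
\widehat h(\xi)=\int_\C|z|^{-4}\,\widetilde p\big(\tfrac1{\lambda z}\big)e^{-iq_{1/\overline z}(\xi)}\,dz=|\lambda|^2\int_\C\widetilde p(\zeta)\,e^{-iq_{\overline{\lambda\zeta}}(\xi)}\,d\zeta .
\end{equation*}
For $\zeta=\sigma+iy$, we have $q_{\overline{\lambda\zeta}}=\sigma q_{\overline\lambda}-yq_{i\overline\lambda}$, and the same two changes of contour give the bounds for $\widehat h$, after decreasing $c$.
\end{proof}

\section{Gaussians with operator coefficients}\label{S: 3}

We use the following explicit variant of the result in \cite{PT}.

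\begin{lemma}\label{L: nilpotent}
There are bounded operators $K_1,\dots,K_4$ on $\ell^2$ with $K_j^3=0$ and $K_1+K_2+K_3+K_4=I$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an orthogonal projection whose range and kernel have infinite dimension, and write
\begin{equation*}
I=(3\Pi-I)+(2I-3\Pi).
\end{equation*}
Each summand is self-adjoint with spectrum $\{2,-1\}$, and both eigenvalues have infinite multiplicity. Hence, each is unitarily equivalent to a direct sum of countably many copies of
\begin{equation*}
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},
\end{equation*}
whose eigenvalues are $2,-1,-1$. Split this matrix into its upper and lower triangular parts.
\end{proof}

\begin{lemma}\label{L: circle}
If $|\lambda|=1$ and $\lambda\neq\pm1$, then $(M_1,M_\lambda)$ is admissible.
\end{lemma}

\begin{proof}
The matrices $M_1$ and $M_\lambda$ are reflections. The standard basis $e_1,e_2$ diagonalizes $M_1$. Let $e_3,e_4$ be an orthonormal basis which diagonalizes $M_\lambda$. Since $M_1M_\lambda$ has no real eigenvalue, both coordinates of $e_3$ are nonzero. A quadratic form
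\begin{equation*}
Q(z)=z_1^2Q_{11}+z_1z_2Q_{12}+z_2^2Q_{22},\qquad z\in\C^2,
\end{equation*}
whose coefficients are bounded operators on $\ell^2$, can thus be prescribed at $e_1$, $e_2$ and $e_3$. Its value at $e_4$ is then given by
\begin{equation}\label{E: trace}
Q(e_1)+Q(e_2)=Q(e_3)+Q(e_4).
\end{equation}
By Lemma \ref{L: nilpotent}, there is such a form with
\begin{equation}\label{E: values}
Q(e_j)=4K_j-I,\ \text{for}\ j=1,2,\qquad -Q(e_j)=4K_j-I,\ \text{for}\ j=3,4.
\end{equation}
Fix a unit vector $\phi\in\ell^2$ and, for small $\e>0$, define
\begin{equation}\label{E: definition f}
f_\pm(x)=e^{-|x|^2/2}\int_{\R^2}\langle e^{\pm\e Q(x+iy)}\phi,\phi\rangle\,e^{-|y|^2}\,dy .
\end{equation}
This is a form of the inverse Bargmann transform \cite{Ba}. From $\|Q(z)\|\le N|z|^2$, we have
\begin{equation}\label{E: crude}
|f_\pm(x)|\le Ne^{-(\frac12-N\e)|x|^2},
\end{equation}
and the exponential series in \eqref{E: definition f} can be integrated term by term, with convergence in $L^2(\R^2)$. The Hermite polynomials verify
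\begin{equation*}
H_k(x)=\frac{2^k}{\sqrt\pi}\int_\R(x+iy)^ke^{-y^2}\,dy .
\end{equation*}
So, the $k$-th term of the series is a combination of Hermite functions of total degree $2k$, and the Fourier transform multiplies it by $(-1)^k$. Hence, $\widehat{f_+}=f_-$. The terms are orthogonal and the first is $\pi e^{-|x|^2/2}$, which shows that $f_+\not\equiv0$.

We now improve \eqref{E: crude} near the direction $e_j$, $j=1,2$. For the equivalent norm
\begin{equation*}
\|\psi\|+16\|K_j\psi\|+256\|K_j^2\psi\|
\end{equation*}
on $\ell^2$, the operator $4K_j$ has norm at most $\frac14$. Let $0<\eta<1$, $r=|x|$ and $|x-re_j|\le\eta r$. By \eqref{E: values},
\begin{equation*}
Q(x+iy)=-r^2I+4r^2K_j+E,
\end{equation*}
with
\begin{equation*}
\|E\|\le N(\eta r+|y|)(r+|y|)\le N(\eta r^2+|y|^2/\eta).
\end{equation*}
Estimating the exponential in the equivalent norm gives
\begin{equation*}
\|e^{\e Q(x+iy)}\|\le Ne^{\e\left(-\frac34r^2+N\eta r^2+N|y|^2/\eta\right)},
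\end{equation*}
where $N$ does not depend on $\eta$ or $\e$. Fix $\eta$ with $N\eta\le\frac14$ and take $\e$ with $N\e/\eta\le\frac12$. Since $f_+$ is even, we find that
\begin{equation*}
|f_+(x)|\le Ne^{-(1+\e)|x|^2/2}\le Ne^{-|q_1(x)|-\e|x|^2/2}
\end{equation*}
in four sectors around $\pm e_1$ and $\pm e_2$, which do not depend on $\e$. Outside them, $|q_1(x)|\le(\frac12-c)|x|^2$ for some $c=c(\eta)>0$, and \eqref{E: crude} gives $|f_+|\le Ne^{-|q_1|-c|x|^2/2}$ once $\e$ is small.

By \eqref{E: values}, the same argument applies to $f_-$, $q_\lambda$ and the directions $e_3$, $e_4$. Thus, $f_+$ verifies \eqref{E: admissible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: example}]
Take $\lambda=i$ in Lemma \ref{L: circle}, so that $q_\lambda(\xi)=-\xi_1\xi_2$. Both $|q_1(x)|$ and $|q_i(x)|$ are at most $|x|^2/2$, and \eqref{E: admissible} gives the stated bounds with $\e=2\delta/3$. The function is in $\mathcal S(\R^2)$, because it and its Fourier transform have Gaussian decay.
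\end{proof}

\begin{remark}
The proof needs the spectra of $Q(e_1)$, $Q(e_2)$, $-Q(e_3)$ and $-Q(e_4)$ to lie in the open left half-plane. Taking traces in \eqref{E: trace} shows that no form with scalar or matrix coefficients has this property.
\end{remark}

\section{The problem in $\Rn$ reduces to the planar one, and related questions}\label{S: 4}

Admissibility is an open condition on $(A,B)$, because of the factors $e^{-\delta|\cdot|^2}$ in \eqref{E: admissible}. Tensor products show that it is preserved by direct sums. Replacing $f(x)$ by $f(Lx)$ shows that it is preserved by the changes
\begin{equation}\label{E: action}
(A,B)\longmapsto(L^TAL,\ L^{-1}BL^{-T}),\qquad L\in GL(n,\R),
\end{equation}
which leave the characteristic polynomial of $AB$ unchanged. Taking for $L$ the multiplication by $a^{-1/2}$ in $\C=\R^2$, we see that for $a\neq0$
\begin{equation}\label{E: planar pairs}
(M_a,M_b)\ \text{is admissible if and only if}\ \overline ab\in\Omega .
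\end{equation}
The next lemma follows from the minimization argument of Kempf and Ness \cite{KN}.

\begin{lemma}\label{L: normal}
The closure of the orbit of $(A,B)$ under \eqref{E: action} contains a pair $(A_0,B_0)$ which is an orthogonal direct sum of one-dimensional pairs $(a,b)$ and two-dimensional pairs $(M_a,M_b)$, all with $|a|=|b|$.
\end{lemma}

\begin{proof}
Let $(A_0,B_0)$ minimize $\tr A^2+\tr B^2$ on the closure, which is an invariant set. Differentiating along $L=e^{sC}$ gives $\tr\big(C(A_0^2-B_0^2)\big)=0$ for all symmetric $C$. Thus, $A_0^2=B_0^2$. The symmetric matrices $A_0^2$ and $A_0B_0+B_0A_0$ then commute with $A_0$ and $B_0$.

Split $\Rn$ into orthogonal subspaces which are invariant under $A_0$ and $B_0$, and minimal with this property. On each of them $A_0^2$ and $A_0B_0+B_0A_0$ are scalar. If $e$ is an eigenvector of $A_0$ in such a subspace, the span of $e$ and $B_0e$ is therefore invariant, and the dimension is at most two. When it is two, minimality prevents $A_0$ or $B_0$ from being scalar there. Since their squares are the same scalar, both have trace zero and the same norm.
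\end{proof}

\begin{remark}\label{R: gauss}
We can now check $(G)$. In Lemma \ref{L: normal}, $\|A_0\|^2=\|B_0\|^2=r(AB)$. If $r(AB)<1$, both matrices have norm less than one at some point of the orbit, and there $e^{-|x|^2/2}$ verifies \eqref{E: admissible}. Conversely, let $g=e^{-Wx\cdot x/2}$ verify the bounds in $(G)$ and set $U=\Re W$. Then, $\pm A\le U$ and $\pm B\le\Re W^{-1}\le U^{-1}$. Hence, $U^{-1/2}AU^{-1/2}$ and $U^{1/2}BU^{1/2}$ are contractions and $r(AB)\le1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T: spectral}]
$\Omega$ is open, and $t\Omega\subset\Omega$ for $-1\le t\le1$. The reflection $x_2\mapsto-x_2$ shows that it is invariant under conjugation. It contains the open unit disc by Remark \ref{R: gauss} and the non-real points of the unit circle by Lemma \ref{L: circle}. By Theorem \ref{T: real}, $\Omega\cap\R=(-1,1)$.

To finish the proof of \eqref{E: omega}, let $\lambda\in\Omega\setminus\{0\}$ and $s=|\lambda|^{1/2}$. By \eqref{E: planar pairs}, some $f\not\equiv0$ verifies \eqref{E: admissible} for the pair $(M_s,M_{\lambda/s})$. Let $\alpha$ be the supremum of the $a$ with $f=O(e^{-a|x|^2/2})$, and define $\beta$ in the same way for $\widehat f$. Both are positive, and Theorem \ref{T: real} gives $\alpha\beta\le1$, so both are finite.

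Take $0<b<\beta$. Then $f$ is entire and, after a rotation,
\begin{equation*}
|f(x+iy)|\le Ne^{|y|^2/2b},\qquad|f(x)|\le Ne^{-s|x_1x_2|},\qquad x,y\in\R^2 .
\end{equation*}
Fix $x_1\neq0$ and $\rho>0$, and set $k=s|x_1|$ and $g(\zeta)=f(x_1,\zeta)/N$. The subharmonic functions
\begin{equation*}
\log|g(\sigma+i\tau)|\pm k\sigma(1-\tau/\rho)-\tau\rho/2b
\end{equation*}
are nonpositive on the boundary of the strip $0<\tau<\rho$ and grow at most linearly. They are thus nonpositive in the strip. Doing the same in the lower strip, we get
\begin{equation*}
\log|g(\sigma+i\tau)|\le-k|\sigma|(1-|\tau|/\rho)+|\tau|\rho/2b,\ \text{when}\ |\tau|\le\rho .
\end{equation*}
Average this over the circle with center $x_2\in\R$ and radius $\rho$. Since
\begin{equation*}
|x_2+\rho\cos\theta|+|x_2-\rho\cos\theta|\ge2\rho|\cos\theta|,
\end{equation*}
and the means of $|\cos\theta|(1-|\sin\theta|)$ and $|\sin\theta|$ are $1/\pi$ and $2/\pi$, we obtain
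\begin{equation*}
\log|g(x_2)|\le-\frac{k\rho}\pi+\frac{\rho^2}{\pi b}\,.
\end{equation*}
The choice $\rho=kb/2$ gives $|f(x)|\le Ne^{-s^2bx_1^2/4\pi}$. The same bound holds with $x_2$ in place of $x_1$, and $\max\{x_1^2,x_2^2\}\ge|x|^2/2$. Hence, $\alpha\ge s^2\beta/4\pi$. Exchanging the roles of $f$ and $\widehat f$ gives $\beta\ge s^2\alpha/4\pi$. Thus, $|\lambda|=s^2\le4\pi$, and the inequality is strict because $\Omega$ is open.

We turn to (ii). For real $\lambda$, Theorem \ref{T: real} gives $|\lambda|<1$. For non-real $\lambda$, take weighted geometric means of the bounds in Lemma \ref{L: planar}. They show that $(M_\theta,M_{\theta\overline\lambda})$ is admissible when $0<\theta<1$. By \eqref{E: planar pairs} and the symmetry of $\Omega$, $\theta^2\lambda\in\Omega$.

If $(A,B)$ is admissible, so is $(A,tB)$ for some $t>1$, and (ii) shows that the eigenvalues of $AB$ lie in $\Omega$. Conversely, assume that they do, and let $(A_0,B_0)$ be as in Lemma \ref{L: normal}. The matrices $A_0B_0$ and $AB$ have the same eigenvalues. A one-dimensional summand has $|a|=|b|<1$, so $e^{-x^2/2}$ makes it admissible. A two-dimensional summand is admissible by \eqref{E: planar pairs}, as $\overline ab$ is an eigenvalue of $M_aM_b$. Hence, $(A_0,B_0)$ is admissible. By openness, so is some pair in the orbit of $(A,B)$, and then so is $(A,B)$. This proves (i).
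\end{proof}

\begin{proof}[Proof of Corollary \ref{C: extremal}]
By Theorem \ref{T: spectral}, $t_*$ is the supremum of the $t$ such that the eigenvalues of $tAB$ lie in $\Omega$. Then, \eqref{E: omega} gives $1/r\le t_*\le4\pi/r$, with $t_*=1/r$ when $r$ or $-r$ is an eigenvalue. Otherwise, the eigenvalues of $AB/r$ lie in the open set $\Omega$, and $t_*>1/r$.
\end{proof}

\begin{remark}
For Schwartz functions, pointwise bounds lead to the same threshold. Indeed, if $f\in\mathcal S(\Rn)$, $f=O(e^{-|q_A|})$ and $\widehat f=O(e^{-|q_B|})$, then $f$ verifies \eqref{E: main} for the pairs $(\theta A,\theta B)$, $0<\theta<1$.
\end{remark}

We end with conditions on the supports. If $f\in L^2(\Rn)$ is supported in $\{|q_A|\le R\}$ and $\widehat f$ in $\{|q_B|\le R\}$, then \eqref{E: main} holds for all the pairs $(A,tB)$. By Corollary \ref{C: extremal}, $f\equiv0$ whenever $r(AB)>0$. For non-degenerate forms, the stronger inequality below follows from \cite{SVW} when $R$ is small. The problem of removing the restriction on $R$ is discussed in \cite{BD} and \cite{D1}.

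\begin{theorem}\label{T: supports}
Let $A$ and $B$ be invertible and $R>0$. There is $N$ such that
\begin{equation}\label{E: annihilating}
\|f\|\le N\big(\|f\|_{L^2(|q_A|>R)}+\|\widehat f\,\|_{L^2(|q_B|>R)}\big),\ \text{for all}\ f\in L^2(\Rn).
\end{equation}
\end{theorem}

\begin{proof}
We first recall the case of small $R$. A set is \emph{$\e$-thin} if it occupies at most a fraction $\e$ of each ball with center $x$ and radius $\min\{1,1/|x|\}$. By \cite[Theorem 2.1]{SVW}, there are $\e>0$ and $N$ such that
\begin{equation*}
\|f\|\le N\big(\|f\|_{L^2(\Rn\setminus E_1)}+\|\widehat f\,\|_{L^2(\Rn\setminus E_2)}\big),
\end{equation*}
when $E_1$ and $E_2$ are $\e$-thin. For a non-degenerate form $q$, $|\nabla q(x)|$ is comparable to $|x|$, and $\{|q|\le R\}$ is $\e$-thin once $R$ is small.

Let now $R$ be arbitrary and assume that the norms on the right of \eqref{E: annihilating} tend to zero along a sequence with $\|f_k\|=1$. Set $X=q_A(x)$ and $Y=q_B(D)$. The operators $iX$ and $iY$ generate a subalgebra $\mathfrak g$ of the Lie algebra of the metaplectic group \cite{Fo}. Let $\Gamma$ be the corresponding connected Lie subgroup, acting on $L^2(\Rn)$. We have
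\begin{equation}\label{E: polynomial}
e^{-itX}Ye^{itX}=q_B(D+tAx),\qquad e^{itY}Xe^{-itY}=q_A(x+tBD).
\end{equation}
These are polynomials in $t$, and their coefficients of $t^2$ show that $iq_{ABA}(x)$ and $iq_{BAB}(D)$ belong to $[\mathfrak g,\mathfrak g]$.

Both $\|e^{itX}f_k-f_k\|$ and $\|e^{itY}f_k-f_k\|$ are at most $R|t|+o(1)$, uniformly in $t$. By Chow's theorem, the products of a fixed number of factors $e^{itX}$ and $e^{itY}$, with arbitrarily small times, cover a neighborhood of the identity in $\Gamma$. Thus, the functions $\langle\gamma f_k,f_k\rangle$, $\gamma\in\Gamma$, are asymptotically equicontinuous, and a subsequence converges pointwise to a continuous function of positive type. There are then a continuous unitary representation $\varpi$ of $\Gamma$ and a unit vector $\phi_0$ with
\begin{equation*}
\lim_k\langle\gamma f_k,f_k\rangle=\langle\varpi(\gamma)\phi_0,\phi_0\rangle,\qquad\gamma\in\Gamma .
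\end{equation*}
Let $X'$ and $Y'$ be the self-adjoint operators that represent $X$ and $Y$, and let $V$ be the intersection of their spectral subspaces for $[-R,R]$. By L\'evy's theorem, $\phi_0\in V$.

We claim that $Y'V\subset V$. Let $\phi\in V$ and let $\psi$ be a smooth vector of $\varpi$. By \eqref{E: polynomial}, $e^{-itX'}Y'e^{itX'}\psi=\psi_0+t\psi_1+t^2\psi_2$ for some vectors $\psi_j$, and
\begin{equation*}
\langle e^{-itX'}Y'\phi,\psi\rangle=\sum_{j=0}^2t^j\langle e^{-itX'}\phi,\psi_j\rangle .
\end{equation*}
The Fourier transform in $t$ of the right side is supported in $[-R,R]$. As smooth vectors are dense, $Y'\phi$ lies in the spectral subspace of $X'$. It clearly lies in that of $Y'$, and the claim follows. In the same way, $X'V\subset V$. Both operators are bounded on $V$, so $V$ is invariant under $\varpi$.

The function $\langle e^{-itX'}Y'e^{itX'}\phi,\psi\rangle$ is now a bounded polynomial, and hence constant. Therefore, $X'$ and $Y'$ commute on $V$ and the commutator subgroup of $\Gamma$ fixes $\phi_0$. In particular,
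\begin{equation*}
\lim_k\langle e^{itq_{ABA}}f_k,f_k\rangle=\lim_k\langle e^{itq_{BAB}}\widehat{f_k},\widehat{f_k}\rangle=1,\qquad t\in\R .
\end{equation*}
By L\'evy's theorem again,
\begin{equation*}
\lim_k\big(\|f_k\|_{L^2(|q_{ABA}|>\delta)}+\|\widehat{f_k}\|_{L^2(|q_{BAB}|>\delta)}\big)=0,\ \text{for all}\ \delta>0 .
\end{equation*}
This contradicts the case of small $R$ for the invertible matrices $ABA$ and $BAB$.
\end{proof}

\end{document}
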